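\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathbf p}
\newcommand{\mm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nega}{neg}

\begin{document}

\title[Syzygy bounds and local cohomology]{The bounds on multigraded syzygies that are equivalent to vanishing of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman and Wang showed that a certain upper bound on the bidegrees in a minimal free resolution is equivalent to a vanishing condition on local cohomology. We determine all upper bounds with this property, over every positively multigraded polynomial ring, by an explicit slope condition. In Picard rank at least two, the irrelevant ideal alone characterizes no nontrivial bound. If upper bounds are replaced by arbitrary sets of degrees, the answer depends on the characteristic.
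\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Mumford \cite{DM} defined regularity by the vanishing of cohomology, and Eisenbud and Goto \cite{EG} showed that it can also be read from a free resolution. A finitely generated graded module $M$ over a standard graded polynomial ring has $H^i_{\mm}(M)_k=0$ for $k+i>p$ exactly when, for every $d$, its $d$-th syzygies are generated in degrees at most $p+d$. Hoffman and Wang found a bigraded version, called \emph{strong regularity}, in which three ideals take the place of $\mm$.

\begin{thm}[{\cite[Theorem 4.10]{HW}}]
\label{T:HW}
Let $M$ be a finitely generated bigraded module over $K[x_0,\dots,x_m,y_0,\dots,y_n]$. The bidegrees $(k,k')$ of the minimal $d$-th syzygies of $M$ satisfy
\[
k\le p+d,\qquad k'\le p'+d,\qquad k+k'\le p+p'+d
\]
for all $d$ if and only if $H^i_{(x)}(M)_{k,k'}=0$ for $k+i>p$, $H^i_{(y)}(M)_{k,k'}=0$ for $k'+i>p'$, and $H^i_{(x,y)}(M)_{k,k'}=0$ for $k+k'+i>p+p'$.
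\end{thm}

Other equivalences of this kind are known. In the $\Z$-graded case, local cohomology locates the extremal Betti numbers of Bayer, Charalambous and Popescu \cite{BCP}. Linear bounds for multigraded syzygies, obtained by passing to a $\Z$-grading, are studied in \cite{SV,Ha,SVW,HW2}. Chardin and Holanda \cite[Theorem 1.2]{CH} treat an arbitrary upper bound in the standard multigraded case, over any base ring, provided that it is the same in all homological degrees. For general gradings and ideals, Maclagan and Smith \cite{MS} and Botbol and Chardin \cite{BC} give estimates relating syzygies and cohomology, but the estimates in the two directions are not inverse to each other. Bruce, Cranton Heller and Sayrafi \cite{BCS} characterize the regularity of \cite{MS} on a product of projective spaces by the resolutions of truncations of $M$, and show that it is not determined by the Betti numbers of $M$ itself.

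In this paper we find \emph{all} the upper bounds for which a statement like Theorem \ref{T:HW} holds. Let $R=K[x_1,\dots,x_N]$ be positively graded by an abelian group $A$, with $\deg x_j=w_j$. A \emph{bound} is a sequence $D=(D_0,D_1,\dots)$ of subsets of $A$, each closed under subtracting the $w_j$. A module \emph{obeys} $D$ if its minimal $d$-th syzygies have degrees in $D_d$ for all $d$. We may assume that $D$ is \emph{sharp}, meaning that every degree it allows occurs in some module obeying it. Proposition \ref{P:sharp} gives a formula for the sharp part of any bound.

One variable already shows what is required. The modules $K[x]/(x^{s+1})$ and $K\oplus K(-1)\oplus\dots\oplus K(-s)$ have the same local cohomology as graded vector spaces. So a cohomological condition that allows a generator in degree $0$ and a relation in degree $s+1$ must allow a generator in degree $s$. This suggests the \emph{slope condition}
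\begin{equation}
\label{E:slope}
a+w_j\in D_{d+1}\ \text{ and }\ a-sw_j\in D_d\text{ for some }s\ge0
\quad\Longrightarrow\quad a\in D_d .
\end{equation}
For the standard $\Z^r$-grading it says that on each line parallel to an axis that meets $D_d$, the set $D_{d+1}$ reaches at most one step further than $D_d$.

Our main result, Theorem \ref{T:main}, is that this is the only obstruction. \emph{Obeying a sharp bound $D$ is equivalent to the vanishing of some collection of graded pieces of local cohomology modules if and only if $D$ satisfies \eqref{E:slope}.} When \eqref{E:slope} holds, $M$ obeys $D$ exactly when
\[
H^{|T|-d}_{(x_j\,:\,j\in T)}(M)_{a-\sum_{j\in T}w_j}=0
\quad\text{for all } T\subset\{1,\dots,N\},\ d\ge0,\ a\notin D_d+\sum_{j\notin T}\N w_j .
\]
When it fails, there are two modules, only one of which obeys $D$, whose local cohomology modules have the same Hilbert functions for every homogeneous ideal. The theorem also decides, for any partition of the variables into blocks, when the ideals built from whole blocks suffice. In particular it lists the bounds that can be characterized by the ideals $(x)$, $(y)$, $(x,y)$, $(xy)$ of \cite{HW}. In Theorem \ref{T:HW} each ideal accounts for one inequality, but in general the ideals have to be used together (Remark \ref{R:examples}). The tool for this is Lemma \ref{L:window}.

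Hoffman and Wang remark that they know of no simple condition on $H^*_{(xy)}(M)$ alone that gives their theorem. Theorem \ref{T:irr} shows that no vanishing condition for this ideal is equivalent to their bound, or to any other nontrivial bound. The same holds for the irrelevant ideal of every complete simplicial toric variety of Picard rank at least two. On the other hand, $M$ is strongly regular exactly when the module obtained by adjoining one variable to each block is weakly regular (Proposition \ref{P:cone}).

The last section concerns arbitrary sets of degrees in place of upper bounds. No criterion in terms of the degrees alone can exist there: we give a finite set of degrees that has a cohomological characterization if and only if $K$ has characteristic $2$.

\section{Bounds for free resolutions}
\label{S:bounds}

Throughout, $K$ is any field and $R=K[x_1,\dots,x_N]$ is graded by an abelian group $A$, with $\deg x_j=w_j$. We assume that the grading is positive: some homomorphism $A\to\Z$ is positive on every $w_j$. The letters $M$ and $M'$ denote finitely generated graded $R$-modules. For any graded module $L$ we put $L(a)_b=L_{a+b}$ and $\supp L=\{a\in A: L_a\ne0\}$. Thus
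\[
\beta_d(M)=\supp\Tor^R_d(M,K)
\]
is the set of degrees of generators in the $d$-th term of the minimal free resolution of $M$. For $T\subset[N]=\{1,\dots,N\}$, with complement $T^c$, let
\[
\pp_T=(x_j: j\in T),\qquad w_T=\sum_{j\in T}w_j,\qquad Q_T=\sum_{j\in T}\N w_j,\qquad Q=Q_{[N]} .
\]
A subset $\Lambda\subset A$ is a \emph{lower set} if $\Lambda-Q\subset\Lambda$. In that case $\Lambda+Q_T$ is also a lower set, and
\begin{equation}
\label{E:ray}
a\in\Lambda+Q_T\iff a-sw_T\in\Lambda\ \text{ for all } s\gg0 .
\end{equation}

\begin{Def}
A \emph{bound} is a sequence $D=(D_d)_{d\ge0}$ of lower sets. We say that $M$ \emph{obeys} $D$ if $\beta_d(M)\subset D_d$ for all $d$. Let $D^\circ_d$ be the union of the sets $\beta_d(M)$ over all $M$ obeying $D$. The bound $D$ is \emph{sharp} if $D=D^\circ$.
\end{Def}

If $M$ obeys $D$, so does $M(q)$ for $q\in Q$. Hence $D^\circ$ is a sharp bound, obeyed by the same modules as $D$. Two lemmas will compute it.

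\begin{lem}
\label{L:descent}
If $|T|\le d$, then $\beta_d(M)\subset\beta_{|T|}(M)+Q_{T^c}$.
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $M$, and let $d>|T|$. Then $H_d(F/\pp_TF)=\Tor_d^R(M,R/\pp_T)=0$. A basis element of $F_d/\pp_TF_d$ is not a boundary, by minimality, so it is not a cycle. Its differential therefore has a nonzero coefficient in $K[x_j:j\notin T]$. This gives $\beta_d(M)\subset\beta_{d-1}(M)+Q_{T^c}$, and we iterate.
\end{proof}

For $0\le d\le N$ let $\ba_d=\bigcap_{|T|=d}\pp_T$. For $s\ge1$ let $\ba_d^{(s)}$ be generated by the $s$-th powers of the monomial generators of $\ba_d$, and put
\[
W_{d,s}=\Ext^d_R(R/\ba_d^{(s)},R).
\]
In particular $W_{0,s}=R$, a case that we also use when there are no variables.

\begin{lem}
\label{L:star}
The module $W_{d,s}$ has projective dimension $d$, and
\[
\beta_d(W_{d,s})=\{0\},\qquad \beta_l(W_{d,s})\subset\{-sw_Z: |Z|=N-l\}\quad\text{for } l<d .
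\]
\end{lem}

\begin{proof}
Let $d\ge1$. The ideal $\ba_d$ is the Stanley--Reisner ideal of the complex of all subsets of $[N]$ with at most $N-d$ elements. The restriction of this complex to a nonempty set $Z$ has reduced cohomology only in degree $N-d-1$. By Hochster's formula \cite[Corollary 5.12]{MiS}, for $k\ge1$ the $k$-th term of the minimal resolution of $R/\ba_d$ is generated in degrees $w_Z$ with $|Z|=N-d+k$. So the length of this resolution is $d$, the height of $\ba_d$. The flat substitution $x_j\mapsto x_j^s$ turns it into the minimal resolution of $R/\ba_d^{(s)}$. Since $\Ext^k_R(R/\ba_d^{(s)},R)=0$ for $k<d$, the dual complex is the minimal resolution of $W_{d,s}$.
\end{proof}

\begin{pro}
\label{P:sharp}
For any bound $D$ we have $D_d^\circ=\emptyset$ for $d>N$, and
\[
D^\circ_d=D_d\cap\bigcap_{|T|<d}\bigl(D_{|T|}+Q_{T^c}\bigr)\qquad\text{for } d\le N .
\]
If $a\in D_d^\circ$, then $W_{d,s}(-a)$ obeys $D$ for all $s\gg0$.
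\end{pro}

\begin{proof}
The first assertion is Hilbert's syzygy theorem, and the inclusion $\subset$ is Lemma \ref{L:descent}. Let $a$ belong to the right-hand side. By Lemma \ref{L:star} and \eqref{E:ray}, the module $W_{d,s}(-a)$ obeys $D$ for $s\gg0$, and it has a $d$-th syzygy of degree $a$.
\end{proof}

We will use sharpness mostly in the following form:
\begin{equation}
\label{E:sharp}
D_d\subset D_l+Q_Z\qquad\text{whenever } l<d \text{ and } |Z|=N-l .
\end{equation}

\section{Local cohomology for monomial ideals}
\label{S:local}

For $T\subset[N]$ let $E_T=H^{|T|}_{\pp_T}(R)(-w_T)$. This module has a basis of monomials $x^u$ with $u_j\le0$ for $j\in T$ and $u_j\ge0$ for $j\notin T$. Since $R$ has no other local cohomology at $\pp_T$, there is a standard isomorphism (see \cite[Theorem 3.1]{CH})
\begin{equation}
\label{E:tor}
H^{|T|-d}_{\pp_T}(M)_{a-w_T}\cong\Tor^R_d(M,E_T)_a .
\end{equation}
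Computing with the minimal resolution of $M$ gives
\begin{equation}
\label{E:easy}
\supp\Tor_d^R(M,E_T)\subset\beta_d(M)-Q_T+Q_{T^c}.
\end{equation}

For other monomial ideals we use the $\Z^N$-graded injective resolution of $R$ (see \cite{GW}),
\[
\cI=\bigotimes_{j=1}^N\Bigl(K[x_j^{\pm1}]\longrightarrow K[x_j^{\pm1}]/K[x_j]\Bigr),\qquad \cI^h=\bigoplus_{|U|=h}\cI_U .
\]
Write $\nega(u)=\{j:u_j<0\}$ for $u\in\Z^N$. Then $\cI_U$ has a basis of monomials $x^u$ with $U\subset\nega(u)$. Let $J$ be a proper monomial ideal. If $J\subset\pp_U$, then $\cI_U$ is $J$-torsion. Otherwise some monomial of $J$ acts bijectively on $\cI_U$. So each $\cI_U$ is $\Gamma_J$-acyclic, the complex $\Gamma_J\cI$ is the sum of the $\cI_U$ with $J\subset\pp_U$, and
\[
H^i_J(M)=H^i(F\otimes_R\Gamma_J\cI)
\]
for the minimal free resolution $F$ of $M$.

The part of $\Gamma_J\cI$ of degree $u\in\Z^N$ depends only on $T=\nega(u)$. It is a complex of vector spaces $C_T$, with one basis element in degree $|U|$ for each $U\subset T$ such that $J\subset\pp_U$. This gives a known description of the support (see \cite{Mu}):
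\begin{equation}
\label{E:suppR}
\supp H^h_J(R)=\bigcup_{T\,:\,H^h(C_T)\ne0}\bigl(-w_T-Q_T+Q_{T^c}\bigr).
\end{equation}
Note that $H^h(C_T)=0$ for $h>|T|$, and that $H^{|T|}(C_T)=K$ if $\pp_T$ is a minimal prime of $J$.

\begin{Def}
Let $\pi$ be a partition of $[N]$ into blocks. A \emph{$\pi$-set} is a union of blocks, possibly empty. A \emph{$\pi$-ideal} is an intersection of one or more ideals $\pp_T$, where each $T$ is a $\pi$-set.
\end{Def}

For the two blocks of Theorem \ref{T:HW}, the $\pi$-ideals are $0$, $(x)$, $(y)$, $(x,y)$ and $(xy)$.

\begin{lem}
\label{L:filter}
If $H^i_J(M)_c\ne0$, then there are $T\subset[N]$ and $d\ge0$ such that
\[
H^{i+d}(C_T)\ne0\qquad\text{and}\qquad\Tor^R_d(M,E_T)_{c+w_T}\ne0 .
\]
If $J$ is a $\pi$-ideal, then $C_T$ is exact unless $T$ is a $\pi$-set.
\end{lem}

\begin{proof}
The monomials $x^u$ with $|\nega(u)|\le l$ span a subcomplex of $R$-modules of $\Gamma_J\cI$. The successive quotients of this finite filtration are $\bigoplus_{|T|=l}C_T\otimes_KE_T(w_T)$. Tensoring with $F$ gives the first assertion.

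Now let $J$ be a $\pi$-ideal, and suppose that $j\in T$ lies in a block not contained in $T$. No $\pi$-set inside $T$ contains $j$. So for $U\subset T\setminus\{j\}$ we have $J\subset\pp_U$ if and only if $J\subset\pp_{U\cup\{j\}}$. Hence $C_T$ is, up to a shift, the cone of an isomorphism.
\end{proof}

For a bound $D$ and $i\ge0$, put
\[
\Omega^i_J(D)=\bigcup_{d\ge0}\bigl(D_d+\supp H^{i+d}_J(R)\bigr).
\]
It is known that $\supp H^i_J(M)\subset\Omega^i_J(D)$ when $M$ obeys $D$; see \cite[\S7]{MS}, \cite[\S3]{HW2} and \cite[\S3]{BC}. We need to know that this estimate cannot be improved.

\begin{pro}
\label{P:attained}
Let $D$ be a sharp bound, $J$ a proper monomial ideal, and $i\ge0$. For every $c\in\Omega^i_J(D)$ there is a module $M$ obeying $D$ with $H^i_J(M)_c\ne0$.
\end{pro}

\begin{proof}
Choose $d$ and $a\in D_d$ with $H^{i+d}_J(R)_{c-a}\ne0$. We have $\Gamma_{\ba_d}\cI=\cI^{\ge d}$, and this complex is a $\Gamma_J$-acyclic resolution of $H^d_{\ba_d}(R)$. Therefore
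\[
H^i_J\bigl(H^d_{\ba_d}(R)\bigr)=H^{i+d}\bigl((\Gamma_J\cI)^{\ge d}\bigr),
\]
which maps onto $H^{i+d}_J(R)$ because $i\ge0$. Now $H^d_{\ba_d}(R)=\varinjlim_sW_{d,s}$, and local cohomology commutes with direct limits. So $H^i_J(W_{d,s})_{c-a}\ne0$ for all $s\gg0$. By Proposition \ref{P:sharp} we may take $M=W_{d,s}(-a)$.
\end{proof}

\section{Vanishing conditions for multigraded modules}
\label{S:main}

\begin{Def}
\label{D:VC}
Let $D$ be a bound and $\pi$ a partition of $[N]$.
\begin{enumerate}
\item $D$ is \emph{characterized by} a family of homogeneous ideals if there is a set $\mathcal V$ of triples $(J,i,c)$, with $J$ in the family, such that $M$ obeys $D$ if and only if $H^i_J(M)_c=0$ for all $(J,i,c)\in\mathcal V$.
\item $M$ satisfies the \emph{vanishing condition} $VC_\pi(D)$ if
\[
H^{|T|-d}_{\pp_T}(M)_{a-w_T}=0
\]
for all $\pi$-sets $T$, all $d\ge0$ and all $a\notin D_d+Q_{T^c}$.
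\item $D$ satisfies the \emph{slope condition} $SC_\pi$ if
\[
(D_{d+|V|}-w_V)\cap(D_{d-k}+Q_X)\subset D_d
\]
for every block $X$, every $V\subset X$, and all $d\ge k\ge0$ with $|V|+k\le|X|$.
\end{enumerate}
\end{Def}

\begin{rem}
\label{R:VC}
By \eqref{E:tor}, $VC_\pi(D)$ says that $\supp\Tor^R_d(M,E_T)\subset D_d+Q_{T^c}$ for all $d$ and all $\pi$-sets $T$. By \eqref{E:easy}, it holds whenever $M$ obeys $D$. The inclusion in $SC_\pi$ is trivial for $V=\emptyset$. So for the partition into singletons, $SC_\pi$ is condition \eqref{E:slope}.
\end{rem}

In the next lemma, the existence of $V$ and the existence of $V'$ are the usual Koszul estimates, as in \cite[\S3]{BC}. The point is the bound on $|V|+|V'|$.

\begin{lem}
\label{L:window}
Let $X\subset[N]$, let $P=K[x_j:j\in X]$, and let $E=K[x_j^{-1}:j\in X]$ be its graded dual. Fix a graded module $G$ over $K[x_j:j\notin X]$, and put $\Phi_d(L)=\Tor^R_d(M,L\otimes_KG)$ for graded $P$-modules $L$. If $\Phi_d(K)_a\ne0$, then there are $V,V'\subset X$ with $|V|+|V'|\le|X|$ such that
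\[
\Phi_{d+|V|}(E)_{a+w_V}\ne0\qquad\text{and}\qquad\Phi_{d-|V'|}(P)_{a-w_{V'}}\ne0 .
\]
\end{lem}

\begin{proof}
Let $n=|X|$. Let $u$ be the least size of a set $V$ with the first property, and $v$ the least size of a set $V'$ with the second. In each case use $n+1$ if there is no such set. Suppose that $u+v>n$.

Break the Koszul resolution of $K$ over $P$, and its graded dual, into short exact sequences
\[
0\to Z_{k+1}\to P_k\to Z_k\to0,\qquad 0\to Z^k\to E^k\to Z^{k+1}\to0 .
\]
Here $Z_0=Z^0=K$, $P_k=\bigoplus_{|V'|=k}P(-w_{V'})$ and $E^k=\bigoplus_{|V|=k}E(w_V)$. We have $\Phi_{d+k}(E^k)_a=0$ for $k<u$, and $\Phi_{d-k}(P_k)_a=0$ for $k<v$. So of the two iterated connecting homomorphisms
\[
\Phi_{d+u}(Z^u)_a\longrightarrow\Phi_d(K)_a\longrightarrow\Phi_{d-v}(Z_v)_a ,
\]
the first is surjective and the second is injective. Their composite is the iterated connecting homomorphism of the spliced exact sequence
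\[
0\to Z_v\to P_{v-1}\to\dots\to P_0\to E^0\to\dots\to E^{u-1}\to Z^u\to0 .
\]
Like every graded $P$-module, $Z^u$ has a graded free resolution of length at most $n$. Lift the identity of $Z^u$ to a map from this resolution to the spliced sequence. By naturality, the composite factors through $\Phi_{d-v}$ of the $(u+v)$-th syzygy module of the resolution. That module is zero, since $u+v>n$. Hence $\Phi_d(K)_a=0$, a contradiction.
\end{proof}

\begin{pro}
\label{P:suff}
Let $D$ be any bound satisfying $SC_\pi$. Then $M$ obeys $D$ if and only if $M$ satisfies $VC_\pi(D)$.
\end{pro}

\begin{proof}
One direction is in Remark \ref{R:VC}. Assume $VC_\pi(D)$. For a decomposition $[N]=S\sqcup T\sqcup U$ into $\pi$-sets, let
\[
E_{S,T}=K[x_j^{-1}:j\in T]\otimes_KK[x_j:j\in U],
\]
with the variables indexed by $S$ acting as zero. We prove by induction on $|S|$ that
\begin{equation}
\label{E:induct}
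\supp\Tor_d^R(M,E_{S,T})\subset D_d+Q_U\qquad\text{for all } d\ge0 .
\end{equation}
For $S=\emptyset$ this is $VC_\pi(D)$. For $S=[N]$ it says that $M$ obeys $D$.

Let $X\subset S$ be a block, and suppose $\Tor_d^R(M,E_{S,T})_a\ne0$. Lemma \ref{L:window} gives $V,V'\subset X$ with $|V|+|V'|\le|X|$ and
\[
\Tor^R_{d+|V|}(M,E_{S\setminus X,T\cup X})_{a+w_V}\ne0,\qquad
\Tor^R_{d-|V'|}(M,E_{S\setminus X,T})_{a-w_{V'}}\ne0 .
\]
Put $k=|V'|$, so that $k\le d$. By induction, $a+w_V\in D_{d+|V|}+Q_U$ and $a\in D_{d-k}+Q_X+Q_U$. By \eqref{E:ray}, for $s\gg0$ the element $a-sw_U$ lies in both $D_{d+|V|}-w_V$ and $D_{d-k}+Q_X$. By $SC_\pi$ it lies in $D_d$, which proves \eqref{E:induct}.
\end{proof}

The converse holds for sharp bounds.

\begin{pro}
\label{P:nec}
If a sharp bound $D$ does not satisfy $SC_\pi$, then some module satisfies $VC_\pi(D)$ without obeying $D$.
\end{pro}

\begin{proof}
Choose $X,V,d,k$ as in Definition \ref{D:VC}, and $a\in A$, such that
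\[
a+w_V\in D_{d+|V|},\qquad a\in D_{d-k}+Q_X,\qquad a\notin D_d .
\]
Choose $V'\subset X\setminus V$ with $|V'|=k$. Put $Y=V\cup V'$, $e=d-k$ and $R'=R/\pp_Y$. Sharpness gives $d+|V|\le N$, that is, $e\le N-|Y|$. So we can form the module $W'_{e,s}$ of Lemma \ref{L:star} over $R'$. Let
\[
M=W'_{e,s}(-a+w_{V'}),\qquad s\gg0 ,
\]
and let $\beta'_l$ be its set of $l$-th syzygy degrees over $R'$. Then $\beta'_e=\{a-w_{V'}\}$. For $l<e$, the elements of $\beta'_l$ have the form
\[
a-w_{V'}-sw_Z,\qquad Z\subset Y^c,\quad |Z|=N-|Y|-l .
\]
The minimal resolution of $M$ over $R$ is the tensor product of that over $R'$ with the Koszul complex on the variables in $Y$. Hence $a\in\beta_d(M)$, and $M$ does not obey $D$. To check $VC_\pi(D)$, let $T$ be a $\pi$-set. Write $E'$ for the $R'$-module $E_{T\setminus Y}$.

Suppose first that $X\subset T$. By the K\"unneth formula,
\[
\Tor^R_{l+|Y|}(M,E_T)=\Tor^{R'}_l(M,E')(-w_Y)\qquad\text{for all } l\in\Z .
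\]
By \eqref{E:easy} over $R'$, it is enough to show that $\beta'_l+w_Y\subset D_{l+|Y|}$. For $l=e$ this is the hypothesis $a+w_V\in D_{d+|V|}$. For $l<e$, \eqref{E:sharp} gives $a+w_V\in D_{l+|Y|}+Q_Z$, so $a+w_V-sw_Z\in D_{l+|Y|}$ for $s\gg0$.

Otherwise $X\subset T^c$, and $\Tor^R_l(M,E_T)=\Tor_l^{R'}(M,E')$. Now it is enough to show that $\beta'_l\subset D_l+Q_X$. For $l=e$ this follows from $a\in D_e+Q_X$. For $l<e$, \eqref{E:sharp} gives $D_e\subset D_l+Q_{Z\cup Y}$. Hence $a\in D_l+Q_X+Q_Z$, and $a-w_{V'}-sw_Z\in D_l+Q_X$ for $s\gg0$.
\end{proof}

To handle arbitrary homogeneous ideals we use the following observation.

\begin{lem}
\label{L:same}
Let $R'=K[x_i:i\ne j]$. Suppose that $M$ and $M'$ are killed by a power of $x_j$ and are isomorphic as graded $R'$-modules. Then $H^i_J(M)\cong H^i_J(M')$ as graded vector spaces, for all $i$ and all homogeneous ideals $J\subset R$.
\end{lem}

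\begin{proof}
Let $J'\subset R'$ be obtained from $J$ by setting $x_j=0$. Then $J+(x_j)=J'R+(x_j)$. Since $x_j$ is nilpotent on $M$, we get $H^i_J(M)=H^i_{J'R}(M)=H^i_{J'}(M)$. The last module depends only on the $R'$-module $M$.
\end{proof}

\begin{pro}
\label{P:twins}
If a sharp bound $D$ does not satisfy \eqref{E:slope}, then there are modules $M$ and $M'$ as in Lemma \ref{L:same} such that $M$ obeys $D$ and $M'$ does not.
\end{pro}

\begin{proof}
Let $a+w_j\in D_{d+1}$, $a\in D_d+\N w_j$ and $a\notin D_d$. Then $d\le N-1$, so we can form $L=W'_{d,s}(-a)$ over $R'$. Put
\[
M=L\otimes_K\bigl(K[x_j]/(x_j^{s+1})\bigr)(sw_j),\qquad M'=\bigoplus_{k=0}^sL(kw_j),
\]
with $x_j$ acting as zero on $M'$. These are isomorphic over $R'$. Since $a\in\beta_d(M')$, the module $M'$ does not obey $D$.

The syzygies of $M$ have degrees $a-sw_j$ and $a+w_j$ in homological degrees $d$ and $d+1$, and otherwise have degrees of the form
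\[
a-sw_{Z\cup\{j\}}\qquad\text{and}\qquad a+w_j-sw_Z
\]
in homological degrees $l$ and $l+1$. Here $l<d$, $j\notin Z$ and $|Z|=N-1-l$. By \eqref{E:sharp} we have $a\in D_l+Q_{Z\cup\{j\}}$ and $a+w_j\in D_{l+1}+Q_Z$. So $M$ obeys $D$ for $s\gg0$.
\end{proof}

We can now prove the classification. Recall that $D^\circ$ is given explicitly by Proposition \ref{P:sharp}.

\begin{thm}
\label{T:main}
Let $D$ be a bound and $\pi$ a partition of $[N]$. The following are equivalent.
\begin{enumerate}
\item[(I)] $D^\circ$ satisfies the slope condition $SC_\pi$.
\item[(II)] A module obeys $D$ if and only if it satisfies $VC_\pi(D^\circ)$.
\item[(III)] $D$ is characterized by the $\pi$-ideals.
\end{enumerate}
If $\pi$ is the partition into singletons, so that $SC_\pi$ is \eqref{E:slope}, these are also equivalent to each of the following.
\begin{enumerate}
\item[(IV)] $D$ is characterized by the family of all homogeneous ideals.
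\item[(V)] Whether $M$ obeys $D$ depends only on the dimensions of the spaces $H^i_J(M)_c$, for all $i$, all $c$ and all homogeneous ideals $J$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $D=D^\circ$.

(I $\Rightarrow$ II) is Proposition \ref{P:suff}, and (II $\Rightarrow$ III) is immediate.

(III $\Rightarrow$ I) Let $\mathcal V$ be a set of triples, involving only $\pi$-ideals, that characterizes $D$. If $SC_\pi$ fails, Proposition \ref{P:nec} gives a module $M'$ that satisfies $VC_\pi(D)$ but does not obey $D$. So $H^i_J(M')_c\ne0$ for some $(J,i,c)\in\mathcal V$. By Lemma \ref{L:filter} and $VC_\pi(D)$, there are a $\pi$-set $T$ and an integer $d\ge0$ with $H^{i+d}(C_T)\ne0$ and $c+w_T\in D_d+Q_{T^c}$. By \eqref{E:suppR}, $c\in\Omega^i_J(D)$. Proposition \ref{P:attained} now gives a module $M$ obeying $D$ with $H^i_J(M)_c\ne0$. This contradicts the choice of $\mathcal V$.

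The implications (III $\Rightarrow$ IV $\Rightarrow$ V) are immediate. For the partition into singletons, (V $\Rightarrow$ I) follows from Proposition \ref{P:twins} and Lemma \ref{L:same}.
\end{proof}

\begin{cor}
\label{C:field}
Whether a bound is characterized by the homogeneous ideals does not depend on the field $K$. Among the bounds so characterized that a given module obeys, there is a smallest one.
\end{cor}

\begin{proof}
Neither the formula for $D^\circ$ nor condition \eqref{E:slope} involves $K$. For the second assertion, intersect all bounds that satisfy \eqref{E:slope} and are obeyed by $M$. The intersection satisfies \eqref{E:slope}, so Proposition \ref{P:suff} applies to it. By the theorem, it lies in $D^\circ\subset D$ for every characterized bound $D$ that $M$ obeys.
\end{proof}

\begin{rem}
Suppose that the $w_j$ generate $A$, that $D_0\ne\emptyset$, and that $D_{d+1}-w_j\subset D_d$ for all $d$ and $j$. Then $SC_\pi$ holds for the partition with one block, and the maximal ideal suffices. This case contains the description of the positions of extremal Betti numbers \cite{BCP}, and also \cite[Theorem 1.2]{CH} for finitely generated modules with a field as base ring.

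For $A=\Z$ with positive weights, take integers $c_0,\dots,c_N$, and let $D_d=\{a\le c_d\}$ for $d\le N$ and $D_d=\emptyset$ otherwise. This bound is sharp. So it has a cohomological characterization if and only if $c_{d+1}\le c_d+\min_jw_j$ for all $d<N$.
\end{rem}

\section{Strong regularity for multigraded modules}
\label{S:strong}

In this section $R$ has the standard $\Z^r$-grading. There are $n_j\ge1$ variables of degree $e_j$, and these form the $j$-th block of $\pi$. For $I\subset[r]$, let $\mm_I$ be generated by the blocks indexed by $I$. Put $n_I=\sum_{j\in I}n_je_j$, and write $a(I)=\sum_{j\in I}a_j$ for any vector $a$.

\begin{cor}
\label{C:increasing}
Let $\emptyset\ne D_0\subset D_1\subset\cdots$ be a bound satisfying \eqref{E:slope}. Then $M$ obeys $D$ if and only if
\[
H^{n(I)-d}_{\mm_I}(M)_{a-n_I}=0
\]
whenever $I\ne\emptyset$, $d\ge0$, and no element of $D_d$ agrees with $a$ in the coordinates indexed by $I$.
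\end{cor}

\begin{proof}
The displayed condition is $VC_\pi(D)$, so by Proposition \ref{P:suff} it is enough to check $SC_\pi$. Let $a+le_j\in D_{d+l}$ and $a\in D_{d-k}+\N e_j$. The line $a+\Z e_j$ meets $D_{d'}$ for every $d'\ge d$. Applying \eqref{E:slope} $l$ times gives $a\in D_d$.
\end{proof}

The linear bounds form a special case. It can also be deduced from $\Z$-graded regularity over a base ring, and we record it for use in the next section.

\begin{cor}
\label{C:linear}
Let $f(I)\in\Z\cup\{\infty\}$ be given for each nonempty $I\subset[r]$. The following are equivalent.
\begin{enumerate}
\item $a(I)\le f(I)+d$ for all $I$, all $d$ and all $a\in\beta_d(M)$.
\item $H^i_{\mm_I}(M)_c=0$ whenever $c(I)+i>f(I)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) implies (2) by \eqref{E:tor} and \eqref{E:easy}. Let $D$ be the increasing bound defined by (1). It satisfies \eqref{E:slope}: the inequalities with $j\in I$ follow from $a+e_j\in D_{d+1}$, and the others from $a-se_j\in D_d$.

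Assume (2), and let $H^i_{\mm_I}(M)_c\ne0$. Put $d=n(I)-i$ and $a=c+n_I$. For $\emptyset\ne I'\subset I$, the spectral sequence $H^s_{\mm_{I\setminus I'}}H^{i-s}_{\mm_{I'}}(M)\Rightarrow H^i_{\mm_I}(M)$ shows that
\begin{equation}
\label{E:sub}
H^{i-s}_{\mm_{I'}}(M)_{c'}\ne0\quad\text{for some } s\le n(I\setminus I')\text{ and some } c' \text{ agreeing with } c \text{ on } I'.
\end{equation}
By (2), $c(I')+i-s\le f(I')$, and so $a(I')\le f(I')+d$. Lowering the coordinates of $a$ outside $I$ therefore gives an element of $D_d$. Now apply Corollary \ref{C:increasing}.
\end{proof}

When these conditions hold with $f(I)=p(I)$, we call $M$ \emph{strongly $p$-regular}. For $r=2$ this recovers Theorem \ref{T:HW}.

\begin{rem}
\label{R:examples}
Let $r=2$ and $n_1,n_2\ge2$, and write $(x)$ and $(y)$ for the ideals of the two blocks. The following bounds behave differently from linear ones.

(1) Let $D_1=\{a\le(0,0)\}$, $D_0=D_1\setminus\{(0,0)\}$, and $D_d=\{a\le(1,1)\}$ for $d\ge2$. By Corollary \ref{C:increasing}, $D$ is characterized by $(x)$, $(y)$ and $(x,y)$ together. But obeying $D$ is not a conjunction of bounds, each characterized by one of these ideals. Indeed, $R$ does not obey $D$, while it obeys every bound $D'\supset D^\circ$ characterized by just one of them. For $(x)$, this holds because $R(0,1)$ obeys $D$ and $\supp H^i_{(x)}(R)\subset\supp H^i_{(x)}(R(0,1))$. The case of $(y)$ is symmetric. For $(x,y)$, we have $(1,1)\in D_2^\circ$. By Proposition \ref{P:attained}, the quotient of $R$ by one variable from each block obeys $D'$, so $(0,0)\in D'_0$.

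(2) Let $D_0=D_2=\{a_2\le0\}$, $D_1=\{a_2\le-1\}$, and $D_d=\emptyset$ for $d>2$. This bound is sharp and satisfies \eqref{E:slope}. It fails $SC_\pi$ for the first block, with $|V|=k=d=1$. So it is characterized by ideals generated by variables, but not by $(x)$, $(y)$, $(x,y)$ and $(xy)$.
\end{rem}

\section{The irrelevant ideal}
\label{S:irr}

We return for the moment to an arbitrary positive grading, with $N\ge1$. The irrelevant ideal of a complete simplicial toric variety of Picard rank $\rho$ is generated by squarefree monomials in $\rho$ variables each. So the following theorem applies to it whenever $\rho\ge2$.

\begin{thm}
\label{T:irr}
Suppose that the $w_j$ generate $A$, and let $J$ be a monomial ideal whose radical contains no variable. A bound characterized by $J$ alone is obeyed either by every module or only by the zero module.
\end{thm}

\begin{proof}
We may assume that the bound $D$ is sharp and that $D_0\ne\emptyset$. By Proposition \ref{P:attained},
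\begin{equation}
\label{E:pass}
\supp H^i_J(M)\subset\Omega^i_J(D)\ \text{ for all } i\ge0\quad\Longrightarrow\quad M\text{ obeys } D .
\end{equation}
Let $g<N$ be the height of $J$, and let $\ell$ be the largest index with $D_\ell\ne\emptyset$.

We first show that $\ell\ge g$. Suppose instead that $k=g-\ell\ge1$. Let $M$ be the $k$-th syzygy module of $K(-c)$, where $c=-sw_{[N]}$. Since the $w_j$ generate $A$, for $s\gg0$ we have
\[
\beta_0(M)\subset D_0\qquad\text{and}\qquad c\in D_\ell+\supp H^g_J(R)\subset\Omega^k_J(D).
\]
Suppose $H^i_J(M)_b\ne0$. Then $i\ge k$, because $M$ is a $k$-th syzygy and $k\le g$. Take $T$ and $d$ as in Lemma \ref{L:filter}. If $d=0$, then $b\in D_0+\supp H^i_J(R)$ by \eqref{E:easy} and \eqref{E:suppR}. If $d\ge1$, then
\[
0\ne\Tor^R_{d+k}(K(-c),E_T)_{b+w_T}=H^{|T|-d-k}_{\pp_T}(K(-c))_b .
\]
So $b=c$ and $d+k=|T|\ge i+d$, which forces $i=k$. In both cases $b\in\Omega^i_J(D)$. By \eqref{E:pass}, $M$ obeys $D$. But its projective dimension is $N-k=N-g+\ell>\ell$, a contradiction.

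Now let $\pp_T$ be any minimal prime of $J$, so that $|T|<N$. If $a\in D_{|T|}+Q_{T^c}$, then $a-w_T\in\Omega_J^0(D)$ by \eqref{E:suppR}. Hence $K(-a+w_T)$ obeys $D$, by \eqref{E:pass}. Its last syzygy has degree $a+w_{T^c}$, so $a\in D_N$. Together with \eqref{E:sharp} this gives
\[
D_N=D_{|T|}+Q_{T^c} .
\]
Taking $|T|=g\le\ell$ shows that $D_N\ne\emptyset$. Every variable lies outside some minimal prime of $J$, so $D_N$ is closed under adding every $w_j$. Thus $D_N=A$. It follows that every shift of $K$ obeys $D$, and so $D_d=A$ for all $d\le N$.
\end{proof}

The irrelevant ideal does detect strong regularity once the ring is enlarged. Use the notation of Section \ref{S:strong}. Let $R[t]=R[t_1,\dots,t_r]$ with $\deg t_j=e_j$, let $M[t]=M\otimes_KK[t]$, and let $B=\bigcap_j(\mm_{\{j\}},t_j)$ be the irrelevant ideal of $R[t]$. Note that $H^0_B(M[t])=0$. Fix $p\in\Z^r$, and put
\[
\delta(c)=\sum_j\max(p_j-c_j,0),\qquad \mathbf 1=(1,\dots,1).
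\]

\begin{pro}
\label{P:cone}
\begin{enumerate}
\item The syzygy degrees $a\in\beta_d(M)$ satisfy $a(I)\le p(I)+d+|I|-1$ for all $d$ and all $I\ne\emptyset$ if and only if $H^{i+1}_B(M[t])_c=0$ whenever $\delta(c)\le i$.
\item $M$ is strongly $p$-regular if and only if $H^{i+1}_B(M[t])_c=0$ whenever $\delta(c)\le i$ or $\delta(c+\mathbf 1)<i$.
\end{enumerate}
\end{pro}

\begin{proof}
Apply the filtration of Lemma \ref{L:filter} to $B$ and $M[t]$. Only nonempty unions of blocks contribute. Let $T$ be the union of the enlarged blocks indexed by $I$. Then $C_T$ is the kernel of a surjection from the exact complex on all subsets of $T$ to a tensor product over $j\in I$. The $j$-th factor is the complex on the proper subsets of the $j$-th block, and has cohomology $K$ in degree $n_j$. So $C_T$ has cohomology $K$ in degree $n(I)+1$. By \eqref{E:tor}, its contribution to $H^{i+1}_B(M[t])$ is
\[
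H^{i+|I|}_{\pp_T}(M[t])=H^i_{\mm_I}(M)\otimes_KH^{|I|}_{(t_j\,:\,j\in I)}(K[t]).
\]
Everything is also graded by the exponents of the $t_j$, and this term lives where exactly the $t_j$ with $j\in I$ have negative exponents. So the contributions cannot cancel. Thus $H^{i+1}_B(M[t])_c\ne0$ if and only if $H^i_{\mm_I}(M)_b\ne0$ for some $I\ne\emptyset$ and some $b$ with $b_j>c_j$ for $j\in I$ and $b_j\le c_j$ for $j\notin I$. In that case
\begin{equation}
\label{E:delta}
\delta(c)\ge p(I)-b(I)+|I|,\qquad\delta(c+\mathbf 1)\ge p(I)-b(I).
\end{equation}
With Corollary \ref{C:linear}, this proves the ``only if'' part of both statements.

Conversely, assume the vanishing in (1), and let $H^i_{\mm_I}(M)_b\ne0$. Take $c_j=b_j-1$ for $j\in I$ and $c_j\gg0$ otherwise. Then $H^{i+1}_B(M[t])_c\ne0$, so $\delta(c)>i$. If $I=\{j\}$, this forces $b_j\le p_j$. By \eqref{E:sub}, we get $b_j\le p_j$ for all $j\in I$ in general. Hence both inequalities in \eqref{E:delta} are equalities, and $b(I)+i\le p(I)+|I|-1$. If the vanishing in (2) holds, then also $\delta(c+\mathbf 1)\ge i$, that is, $b(I)+i\le p(I)$. Corollary \ref{C:linear} completes the proof.
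\end{proof}

\begin{rem}
For $r=2$, the vanishing in (2) is weak $p$-regularity of $M[t]$ in the sense of \cite{HW}. So (2) gives a converse to their result that strong regularity implies weak regularity. The vanishing in (1) is $p$-regularity of $M[t]$ in the sense of \cite{MS}. That the inequalities in (1) imply it is contained in \cite[Theorems A and C]{BCS}. We have shown that their estimate is an equality for every module of the form $M[t]$.
\end{rem}

\section{Arbitrary sets of degrees}
\label{S:shapes}

A \emph{shape} is any subset $D\subset\N\times A$. We say that $M$ obeys $D$ if $(d,a)\in D$ whenever $a\in\beta_d(M)$, and we define ``characterized by'' as before. We show that Corollary \ref{C:field} fails for shapes. As in Reisner's example \cite{Re}, the dependence on the field comes from the real projective plane.

Let $\Delta$ be its six-vertex triangulation, the antipodal quotient of the icosahedron. Any two of its ten triangles meet. Every face, including the empty one, is the intersection of the triangles containing it. The automorphisms of $\Delta$ act transitively on the edges. For a vertex $v$, let $\tau_v$ be the spanning tree formed by the five edges at $v$. Let $\mathcal Y$ be the family of sixteen subcomplexes consisting of the triangles and these trees. The union of any nonempty subfamily of $\mathcal Y$ is connected.

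Let $P=K[x_Y,x'_Y:Y\in\mathcal Y]$, with its $\Z^{32}$-grading. For a face $\sigma$, put
\[
d_\sigma=3-|\sigma|,\qquad g_\sigma=\deg\prod_{Y\ni\sigma}x_Yx'_Y .
\]
Then $g_{\sigma'}\le g_\sigma$ if and only if $\sigma\subset\sigma'$. We say that a complex $0\to G_3\to G_2\to G_1\to G_0$ of graded free $P$-modules has \emph{type $\Delta$} if each $G_d$ has a basis with degrees among the $g_\sigma$ with $d_\sigma=d$. Such a complex is minimal.

\begin{lem}
\label{L:RP2}
There is a complex of type $\Delta$ that is exact at $G_1$, $G_2$, $G_3$ and has $G_3\ne0$ if and only if $\operatorname{char}K\ne2$.
\end{lem}

\begin{proof}
Suppose $\operatorname{char}K\ne2$. Homogenize the augmented cochain complex of $\Delta$, giving $\sigma$ the degree $g_\sigma$. Each nonzero graded piece is either the whole augmented cochain complex or the cochain complex of a pair $(\Delta,Z)$, where $Z$ is a union of one or more members of $\mathcal Y$. Since $Z$ is connected and $\tilde H^i(\Delta;K)=0$ for $i\le1$, these complexes have no cohomology in degrees at most $1$. This is the required exactness.

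Suppose $\operatorname{char}K=2$, and let $G$ be of type $\Delta$ and exact at $G_1,G_2,G_3$. Let $G(\sigma)$ be the space of generators of degree $g_\sigma$. Up to monomial factors, the differential consists of linear maps $G(\sigma)\to G(\sigma')$ for $\sigma\subset\sigma'$ with $|\sigma'|=|\sigma|+1$. Since $\partial^2=0$ and the characteristic is $2$, all squares of these maps commute. So an element $z\in G(\emptyset)$ has a well-defined image $z_\sigma\in G(\sigma)$ for every $\sigma$.

Let $\alpha$ be a $1$-cocycle on $\Delta$ that vanishes on $\tau_v$. Then $\sum_e\alpha(e)z_e$ homogenizes to a cycle of $G_1$ whose degree in $x_{\tau_v}$ is $0$. The module $G_2$ is zero in such degrees, because $\tau_v$ contains every vertex. So $z_e=0$ whenever $\alpha(e)\ne0$. Since $H^1(\Delta;K)\ne0$ and $\tau_v$ is a tree, there is a nonzero such $\alpha$. By the symmetry of $\Delta$, every edge is in the support of such a cocycle for some $v$. So $z_e=0$ for all edges $e$. Each $z_v$ is then a cycle of degree $g_v$. Since $G_3$ is zero in that degree, $z_v=0$. Hence $z$ is a cycle, and $z=0$.
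\end{proof}

\begin{thm}
\label{T:char}
For the polynomial ring in $33$ variables with its $\Z^{33}$-grading, there is a finite shape that is characterized by the homogeneous ideals if and only if $\operatorname{char}K=2$.
\end{thm}

\begin{proof}
Let $R=P[y]$, and write degrees as pairs $(g,k)$, where $k$ is the degree in $y$. Put $\Sigma=\{(0,0),(0,1),(1,1),(1,2)\}$ and
\begin{align*}
D'&=\{(d_\sigma+l,(g_\sigma,k)):\sigma\ne\emptyset,\ (l,k)\in\Sigma\},\\
D&=D'\cup\{(3,(g_\emptyset,0)),\ (4,(g_\emptyset,2))\}.
\end{align*}

Suppose $\operatorname{char}K\ne2$, and let $L$ be the $P$-module resolved by the complex constructed in Lemma \ref{L:RP2}. Then $L\otimes_KK[y]/(y^2)$ obeys $D$. The module $L\otimes_K(K\oplus K(-1))$ does not, since it has a third syzygy of degree $(g_\emptyset,1)$. By Lemma \ref{L:same}, $D$ is not characterized by the homogeneous ideals.

Suppose $\operatorname{char}K=2$. Let $M$ obey $D$, and let $F$ be its minimal resolution. The complex $F/yF$ is exact in homological degrees at least $2$. Its part of $y$-degree $0$ equals that of $F$, and so is exact in homological degrees at least $1$. Lemma \ref{L:RP2} applies to this part, and after a shift to the part of $y$-degree $2$. It shows that $M$ obeys $D'$. So it remains to characterize $D'$.

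For $T\subset[N]$, let $\Theta_T\subset\Z\times A$ be the monoid generated by $(0,w_j)$ and $(1,w_j)$ for $j\in T$, and by $(0,-w_j)$ and $(-1,-w_j)$ for $j\notin T$. Consider the conditions
\begin{equation}
\label{E:cones}
\Tor^R_d(M,E_T)_a=0\qquad\text{for all } T \text{ and all } (d,a)\notin D'-\Theta_T .
\end{equation}
By \eqref{E:tor} they are vanishing conditions on local cohomology, and by \eqref{E:easy} they hold if $M$ obeys $D'$.

Conversely, assume \eqref{E:cones}, and let $a=(g,k)\in\beta_d(M)$. Apply Lemma \ref{L:window} first with $X=T$ and then with $X=T^c$. This gives $V\subset T$ and $V'\subset T^c$ with
\[
\Tor^R_{d+|V|-|V'|}(M,E_T)_{a+w_V-w_{V'}}\ne0 .
\]
Hence $(d,a)\in D'-\Theta_T$ for every $T$. Let $T$ consist of all the $x_Y$, with or without $y$. Then there is a face $\sigma\ne\emptyset$ such that $g\le g_\sigma$ in the coordinates of the $x_Y$, and $g\ge g_\sigma$ in those of the $x'_Y$. In particular the $x_Y$-coordinate of $g$ is at most its $x'_Y$-coordinate. Taking for $T$ the set of all $x'_Y$ gives the opposite inequality. Therefore $g=g_\sigma$, and the elements of $\Theta_T$ that occur involve only the variable $y$. Using both $y\in T$ and $y\notin T$, we obtain
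\[
(d-d_\sigma,k)\in(\Sigma-\Theta)\cap(\Sigma+\Theta),\qquad\Theta=\N(0,1)+\N(1,1).
\]
In the basis $(0,1),(1,1)$, the set $\Sigma$ is $\{0,1\}^2$ and $\Theta$ is $\N^2$. So this intersection is $\Sigma$, and $M$ obeys $D'$.
\end{proof}

\end{document}
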